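# Exact Results for the Diabolical Points of a Spin with a Four-Fold Easy Axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degeneracies (diabolical points) of the spin Hamiltonian of Mn₁₂-acetate for arbitrary spin $S$. An exact mapping onto a planar Aharonov–Bohm problem shows that, for anisotropy of any strength, the ground state can be degenerate only when the field lies in a hard plane. Under an explicit condition, met by Mn₁₂, we prove that the ground state splitting vanishes at least $\lfloor(2S+1)/4\rfloor$ times on each hard semiaxis. This bound is sharp for every $S\ge2$. For weak transverse anisotropy we find all degeneracies of all levels in three-dimensional field space, treating the axial anisotropy exactly. This settles a conjecture of Park and Garg in that regime. It also gives the splitting of the triply merged points, and reveals diabolical points in the medium planes.

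## I. INTRODUCTION

The tunnel splittings of a molecular magnet can vanish at special values of the applied field. This interference effect was predicted for a biaxial spin [1], observed in Fe₈ [2], and later detected in a tetragonal Mn₁₂ molecule [3]. For quadratic biaxial anisotropy the degeneracies are known exactly [4,5], because a rotation makes the Hamiltonian tridiagonal. No such reduction is known for four-fold symmetry.

We consider the Hamiltonian

$$
\mathcal H=f(S_z)+C(S_+^k+S_-^k)-\mathbf h\cdot\mathbf S,\qquad C>0,\quad N\equiv2S\ge k\ge2, \tag{1.1}
$$

where $\mathbf h=g\mu_B\mathbf H$ has transverse magnitude $h_\perp$ and azimuth $\phi$. The *hard planes* are the half-planes $k\phi\equiv0$, and the *medium planes* are $k\phi\equiv\pi$ (mod $2\pi$). For Mn₁₂, $k=4$, $S=10$, and

$$
f(m)=-Am^2-Bm^4, \tag{1.2}
$$

with $A=0.556$ K, $B=1.1\times10^{-3}$ K, and $C=3\times10^{-5}$ K [6]. Whenever we use Eq. (1.2), we take $A>0$ and $B\ge0$.

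We shall need an exact form of the two-level description of a degeneracy. Select two basis states, and suppose that the block of $\mathcal H-E$ on the other states is invertible. Eliminating those states leaves a $2\times2$ matrix $\Sigma$, the Schur complement. The energy $E$ is doubly degenerate if and only if $\Sigma=0$. At such a point, the first variation of $\Sigma$ is the matrix of $\delta\mathcal H-\delta E$ between the two null vectors. We call the point *conical* if the levels separate linearly in every direction of $\mathbf h$.

The closest earlier work is by Park and Garg. They found five ground state quenchings on the hard semiaxis of Mn₁₂, semiclassically and numerically [7]. In Ref. [6] they located the diabolical points in the plane $h_y=0$ approximately, using perturbative polynomials tabulated for $S\le10$ and an approximate treatment of $B$. They conjectured that levels $m$ and $m'$ meet at most $\lfloor|m-m'|/4\rfloor$ times inside a quadrant of that plane. They also found numerically that a triply merged point on the $z$ axis is slightly split. Bruno's sum rules [8] fix the total topological charge of the degeneracies, but not their number or position.

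We prove three results.

**Result 1** (any $f$, $C$, $k$, $h_z$). *Let $h_\perp>0$. Off the hard planes the ground state is nondegenerate, and its energy increases strictly as $\phi$ turns from a medium plane to a hard plane. On a hard plane it is at most doubly degenerate, and any degeneracy is lifted linearly in $\phi$.*

**Result 2** (finite $C$). *Let $k=4$ and $h_z=0$. Let $f$ be even and nonincreasing in $|m|$, with*

$$
f(m)-f(S)\ge175\,C(S+1)^2(S^2-m^2). \tag{1.3}
$$

*Then the ground state changes parity under $m\to-m$, through an exact level crossing, at least $\lfloor(2S+1)/4\rfloor$ times on the positive $h_x$ axis. The other hard semiaxes are equivalent by symmetry.*

For Eq. (1.2) it suffices that $A+BS^2\ge175\,C(S+1)^2$. For Mn₁₂ the two sides are 0.666 K and 0.635 K.

**Result 3** (all levels). *Let $k=4$, let $f$ be strictly concave, and let $C$ be sufficiently small, depending on $S$ and $f$. Every degeneracy then belongs to a pair $m<m'$. Write $\ell=m'-m=4n+r$ with $0\le r\le3$. The pair has the following degeneracies and no others:*

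*(a) $n$ conical points in each of the four hard half-planes, given by Eq. (3.7);*

*(b) one point on the $h_z$ axis if $r\ne0$;*

*(c) if $r=3$, four conical satellites of that point, given by Eq. (3.10). They lie in the hard planes if the number $Q$ of Eq. (3.9) is positive, and in the medium planes if it is negative. If $Q=0$, there are either four satellites, closer to the axis, or none.*

Result 1 has relatives in spectral theory. For a continuum planar domain with one hole and half-integer flux, the ground state multiplicity is at most two [9]. Simplicity and monotonicity at other fluxes were proved for reflection symmetric strips in Ref. [10]. For graphs on an annulus, Kenyon proved that the Laplacian determinant has real roots as a function of the monodromy [11]. The argument of Sec. II B adapts the nodal method used for planar and signed graphs [12,13]. To our knowledge, these ideas have not been connected with spin tunneling before.

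Results 1 and 2 are proved in Sec. II, and Result 3 in Sec. III. Section IV is a summary.

## II. NONPERTURBATIVE CALCULATION

Label the states by sites $j=m+S=0,\dots,N$, and put

$$
x=h_\perp/2,\qquad t_j=\sqrt{j(N+1-j)},\qquad c_j=t_{j+1}\cdots t_{j+k},
$$

with $t_j=0$ outside $1\le j\le N$. Write the amplitudes as $e^{-ij\phi}\psi_j$. Then $\mathcal H-E$ becomes the Hermitian matrix $M$ with a real diagonal and

$$
M_{j-1,j}=-xt_j,\qquad M_{j,j+k}=-Cc_je^{-i\Phi},\qquad \Phi=k\phi-\pi. \tag{2.1}
$$

By periodicity and complex conjugation we may take $0\le\Phi\le\pi$. The medium plane is $\Phi=0$ and the hard plane is $\Phi=\pi$.

Place site $j$ at the point $(j+1)e^{2\pi ij/k}$ of the complex plane. Draw the *short* bonds $(j,j+1)$ along the spiral through these points, and the *long* bonds $(j,j+k)$ radially. No bonds cross. Along a closed path, the phases in Eq. (2.1) add up to $\Phi$ times the winding number about the origin. The spin is thus a particle on a planar graph, with flux $\Phi$ through the face bounded by the sites $0,1,\dots,k$.

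Sections II A and II B use only this structure. They hold for any real diagonal and any positive bond strengths.

### A. Field off the hard planes

Let $M\psi=0$ and $\rho_j=|\psi_j|$. On each bond define

$$
K_{ij}+iJ_{ij}=-\bar\psi_iM_{ij}\psi_j,\qquad W_{ij}=|M_{ij}|\rho_i\rho_j .
$$

The eigenvalue equation gives

$$
\sum_jJ_{ij}=0,\qquad \sum_jK_{ij}=M_{ii}\rho_i^2 . \tag{2.2}
$$

Hence, for any complex function $g$ on the sites,

$$
\langle g\psi|M|g\psi\rangle=\sum_{\rm bonds}\left[K_{ij}|g_i-g_j|^2+2J_{ij}\,{\rm Im}(\bar g_ig_j)\right]. \tag{2.3}
$$

We also need a classical weighted isoperimetric inequality for polygons. If $\alpha_1,\dots,\alpha_p>0$ have sum $\pi$, $p\ge2$, and $g_{p+1}=g_1$, then

$$
\sum_{s=1}^p\left[\cot\alpha_s\,|g_{s+1}-g_s|^2+2\,{\rm Im}(\bar g_sg_{s+1})\right]\ge0. \tag{2.4}
$$

For $p=2$ the sum is zero. For $p>2$, delete $g_2$ and give the new side the angle $\sigma=\alpha_1+\alpha_2$. This lowers the sum by

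$$
\frac{|(g_2-g_1)\sin\alpha_2-e^{i\sigma}(g_3-g_2)\sin\alpha_1|^2}{\sin\alpha_1\sin\alpha_2\sin\sigma}\ge0,
$$

so Eq. (2.4) follows by induction.

Now let $\Phi<\pi$. Call an eigenvector $\psi_j=\rho_je^{i\theta_j}$ *regular* if it has no zeros and the real numbers $\theta_j$ can be chosen so that all the bond angles

$$
\vartheta_{j,j+1}=\theta_{j+1}-\theta_j,\qquad \vartheta_{j,j+k}=\theta_{j+k}-\theta_j-\Phi,\qquad \vartheta_{ji}=-\vartheta_{ij}
$$

lie in $(-\pi,\pi)$. Then $K+iJ=We^{i\vartheta}$.

For a regular eigenvector, orient each bond with $\vartheta\ne0$ so that $\vartheta>0$. The current $J$ is conserved. By repeatedly subtracting a directed cycle, we can write it as a sum of currents $\mu_\gamma>0$ around simple directed cycles $\gamma$.

The angles on $\gamma$ are positive, and their sum is $\Phi$ times its winding number. A simple closed curve in the plane has winding number $0$ or $\pm1$. Every $\gamma$ therefore winds once counterclockwise, and

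$$
\sum_{\gamma}\vartheta_{ij}=\Phi , \tag{2.5}
$$

where the sum runs along $\gamma$. This has three consequences.

First, $|\vartheta_{ij}|\le\Phi$ on every bond.

Second, suppose that $\gamma$ passes through site $i$ with bond angles $\alpha$ and $\alpha'$. It contributes $\mu_\gamma(\cot\alpha+\cot\alpha')$ to $\sum_jK_{ij}$, and $\mu_\gamma(\csc\alpha+\csc\alpha')$ to $\sum_jW_{ij}$. The ratio of these is $\cos\frac{\alpha+\alpha'}2/\cos\frac{\alpha-\alpha'}2\ge\cos\frac\Phi2$. Bonds without current have $K=W$. Thus Eq. (2.2) gives

$$
M_{ii}\rho_i\ge\cos(\Phi/2)\sum_{j\ne i}|M_{ij}|\rho_j . \tag{2.6}
$$

Third, apply Eq. (2.4) to each $\gamma$ with the angles $\alpha=\pi\vartheta/\Phi$. By concavity of the sine,

$$
\cot\vartheta-\cot\alpha=\frac{\sin[(1-\Phi/\pi)\alpha]}{\sin\vartheta\sin\alpha}\ge\frac{1-\Phi/\pi}{\sin\vartheta}.
$$

Summing over the cycles, and adding the bonds without current, we obtain

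$$
\langle g\psi|M|g\psi\rangle\ge\Big(1-\frac\Phi\pi\Big)\sum_{\rm bonds}W_{ij}|g_i-g_j|^2 . \tag{2.7}
$$

Every vector has the form $g\psi$. A regular eigenvector is therefore the ground state, and that state is nondegenerate.

It remains to show that a regular eigenvector exists. At $\Phi=0$ this is the Perron–Frobenius theorem. The set of $\Phi\in[0,\pi)$ for which one exists is open, since a nondegenerate eigenvector varies continuously.

The set is also closed. Take a convergent sequence of fluxes in it, with normalized eigenvectors and $\theta_0=0$. Along a subsequence, $E$, $\rho_j$, and $\theta_j$ converge, and the limit obeys $|\vartheta|\le\Phi<\pi$ and Eq. (2.6). By Eq. (2.6), a zero of $\rho$ would spread to its neighbors, and so to all sites. The limit is therefore regular.

The ground state is thus regular and nondegenerate for all $\Phi<\pi$. Each cycle $\gamma$ takes one more long step inward than outward, so

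$$
\frac{dE}{d\Phi}=\langle\psi|\partial_\Phi M|\psi\rangle=-2\sum_jJ_{j,j+k}=2\sum_\gamma\mu_\gamma\ge2|J_{01}| . \tag{2.8}
$$

Here $\partial_\Phi$ is taken at fixed $E$, and only the first equality requires $\psi$ to be normalized. For $\Phi>0$ the angles cannot all vanish, so $dE/d\Phi>0$.

### B. Field in a hard plane

Let $\Phi=\pi$ and let $E$ be the ground energy. Then $M$ is real and positive semidefinite. We claim that a nonzero real null vector $\psi$ vanishes at no more than one site of the inner ring $0,1,\dots,k$.

Start from a site where $\psi\ne0$, and let $X$ be the set of sites reached along bonds with $K>0$. Let $\chi$ equal $\psi$ on $X$ and zero elsewhere. Equation (2.3) gives $\langle\chi|M|\chi\rangle\le0$, so $M\chi=0$. Row $j$ of this equation determines $\chi_{j+k}$ from earlier components. Hence $X$ meets the inner ring.

If $X$ omits two sites of the ring, it omits two ring sites $p\ne q$ that are both adjacent to $X$. Row $p$ of $M\chi=0$ supplies $i,i'\in X$ with $M_{pi}\chi_i>0>M_{pi'}\chi_{i'}$. Join $i$ to $i'$ in a fixed spanning tree of $X$ made of bonds with $K>0$, and close the path through $p$. The product of the elements of $-M$ around this cycle is negative, so the cycle surrounds the origin. The same construction applies to $q$.

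Contract the tree to a point. We obtain two simple closed curves around the origin that meet only at that point. The site $q$ can be joined to the origin through the inner face, so the curve through $q$ lies inside the curve through $p$. By the same argument the reverse is true, which is impossible. This proves the claim.

A null vector is therefore fixed by $(\psi_0,\psi_1)$, and the degeneracy is at most two. Suppose that it is two, with real basis $u,v$. We show that

$$
\langle u|\partial_\Phi M|v\rangle\ne0 . \tag{2.9}
$$

The block of $M$ on the sites $2,\dots,N$ is positive definite. As $\Phi\uparrow\pi$ at fixed $E$, the Schur complement on the sites $0,1$ tends to zero. By real changes of $M_{00}$, $M_{11}$, and $M_{01}=M_{10}$ that also tend to zero, we can bring it to the form

$$
\begin{pmatrix}|\eta|&i\eta\\-i\eta&|\eta|\end{pmatrix},\qquad \eta\ \text{real}.
$$

The altered $M$ is positive semidefinite and has a null vector with $(\psi_0,\psi_1)=(1,\pm i)$. Equation (2.8) applies to it, and gives $\langle\psi|\partial_\Phi M|\psi\rangle\ge2|M_{01}|$.

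Passing to the limit along a subsequence, we find a complex combination of $u$ and $v$ with a nonzero expectation of $\partial_\Phi M$. At $\Phi=\pi$ this matrix is imaginary and antisymmetric, so Eq. (2.9) follows. The levels thus split linearly in $\phi$, and Result 1 is proved.

As an application, consider a cubic anisotropy $K_c(S_x^4+S_y^4+S_z^4)$ with $S\ge2$. It has the form (1.1) about each cube axis, after a 45° rotation if $K_c<0$. Its ground state can therefore be degenerate only on the cube axes if $K_c>0$, and only on the body diagonals if $K_c<0$.

### C. The amplitudes at $m=\pm S$

For the rest of Sec. II we assume the hypotheses of Result 2, and $E$ is the ground energy. We show that at $\Phi=\pi$ and $x>0$, *a ground state of definite parity has $\psi_0\ne0$.*

Put $d_j=M_{jj}\ge0$. Both $d_j$ and $t_j$ are nondecreasing for $j\le S$. Suppose that $|\psi_j|$ is largest at a site $p$ with $1\le p\le S$, and define

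$$
T^2=\tfrac12(t_p^2+t_{p+1}^2)=p(N-p)+S .
$$

Then $t_j\le T$ for $j\le p$, and $t_{p+i}^2\le\frac23(1+i)T^2$ for $i\ge1$. Hence $c_{p-4}+c_p\le6T^4$. Also $T^4\le(S+1)^2p(N-p)$. Equation (1.3) and row $p$ of $M\psi=0$ now give

$$
175\,CT^4\le d_p\le2xT+6CT^4 . \tag{2.10}
$$

In particular $xT\ge84.5\,CT^4$.

Assume that $\psi_0=0$. By parity, a site $p$ as above exists. Let $\kappa=11T/4$. Define weights by $\omega_j=1$ for $j\ge p$ and $\omega_{j-1}=t_j\omega_j/\kappa$ for $1\le j\le p$. Put $u_j=\psi_j/\omega_j$, normalized so that $\max|u_j|=1$. This maximum is attained at one of the sites $1,\dots,p$.

For $0\le j<p$, row $j$ of $M\psi=0$ reads

$$
u_{j+1}=a_ju_j-b_ju_{j-1}+e_j,\qquad a_j=\frac{d_j}{x\kappa},\quad b_j=\frac{t_j^2}{\kappa^2}, \tag{2.11}
$$

where $e_j$ comes from the long bonds. We have $t_i\omega_i/\omega_{i-1}\le\kappa$ for $i\le p+3$, and $t_i\omega_{i-1}/\omega_i\le T^2/\kappa$ for $i\le p$. Therefore

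$$
|e_j|\le e\equiv\frac{C(\kappa^4+T^8/\kappa^4)}{x\kappa}<\frac{57.3\,CT^4}{x\kappa},\qquad 0\le a_j\le a\equiv\frac{d_p}{x\kappa}.
$$

By Eq. (2.10),

$$
a+e<\frac{2xT+63.3\,CT^4}{2.75\,xT}<1 .
$$

Since $u_0=0$, we have $|u_1|\le e<1$. For $1\le j<p$, iterate Eq. (2.11) once:

$$
u_{j+1}=(a_ja_{j-1}-b_j)u_{j-1}-a_jb_{j-1}u_{j-2}+a_je_{j-1}+e_j .
$$

Positivity of $M$ gives $d_jd_{j-1}\ge x^2t_j^2$, that is, $a_ja_{j-1}\ge b_j$. Also $a_jb_{j-1}\le b_j$. Thus $|u_{j+1}|\le a^2+(1+a)e<1$. This contradicts the normalization, so $\psi_0\ne0$.

### D. Number of quenchings

For $x>0$ and $\Phi<\pi$, fix the phases of the regular ground state by $\theta_0=0$. The total twist $\theta_N(x,\Phi)$ is then a continuous real function. The symmetry $\psi_j\to\bar\psi_{N-j}$ gives $|\psi_0|=|\psi_N|$.

At $\Phi=\pi$ the spectrum is simple for large $x$. Its discriminant is thus a nonzero polynomial in $x$, and only finitely many $x$ give a degeneracy. At any other $x$, Sec. II C shows that $\theta_N$ extends continuously to $\Phi=\pi$. Its value there is $\pi\nu(x)$, where $\nu$ is a locally constant integer and $(-1)^\nu$ is the ground state parity.

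**Jumps of $\nu$.** Let the ground state be degenerate at $x_0>0$. By Sec. II C, no nonzero null vector has $\psi_0=\psi_N=0$. The Schur complement $\Sigma(x,\Phi,E)$ on the sites $0,N$ is therefore analytic nearby. The element $\Sigma_{0N}$ is real at $\Phi=\pi$. By Eq. (2.9), its $\Phi$ derivative at the degeneracy is imaginary and nonzero. So $\Sigma_{0N}$ is not real at nearby points with $\Phi<\pi$.

Since $\Sigma_{00}\psi_0+\Sigma_{0N}\psi_N=0$, the ratio $\psi_N/\psi_0$ is not real there either. Thus $\theta_N$ stays between two consecutive multiples of $\pi$ in a half-neighborhood of $(x_0,\pi)$. It follows that $\nu$ changes by at most one at $x_0$.

**Large $x$.** The ground state tends to the positive ground state of $-S_x$, uniformly in $\Phi$. So $\nu=0$.

**Small $x$.** Write $N=4n+r$. At $x=0$ the graph separates into four chains, according to $j$ mod 4. Equation (2.10), which involves only moduli, cannot hold at $x=0$. Every ground state therefore has its largest component at site $0$ or $N$, and only the chains containing these sites can carry it.

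As $x\to0$, any limit of the ground state has $|\psi_0|=|\psi_N|\ne0$. On each of those chains it is the lowest state of the chain, which has no zeros and has $e^{i\vartheta}=1$ on all bonds. By compactness these bond angles tend to zero uniformly in $\Phi$, and $\theta_{4n}=n\Phi+o(1)$.

The last $r$ short bonds border the unbounded face. A counterclockwise cycle can traverse them only in the direction of increasing $j$. Their angles are therefore nonnegative, so $\theta_N\ge\theta_{4n}$ and $\nu\ge n$.

For $r=3$ we gain one more unit. Choose the normalized lowest states of the two chains with phase $e^{is\Phi}$ at the sites $4s$ and $4s-1$, respectively. The bonds $(4s-1,4s)$, $1\le s\le n$, couple them in first order in $x$ by a strictly negative matrix element. The ground state therefore tends to their symmetric combination, and $\vartheta_{4n-1,4n}\to0$. Hence $\theta_N=\theta_{4n-1}+\Phi+o(1)=(n+1)\Phi+o(1)$.

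In all cases $\nu$ falls from at least $\lfloor(N+1)/4\rfloor$ to zero, in steps of at most one. Each unit step changes the parity. This proves Result 2.

## III. PERTURBATIVE CALCULATION

We now assume the hypotheses of Result 3. Put $w=(h_x-ih_y)/2$, so that the transverse Zeeman term is $-wS_+-\bar wS_-$.

At $C=0$ and $w\ne0$, $\mathcal H$ is an irreducible tridiagonal matrix, and its spectrum is simple. At $C=w=0$, levels $m$ and $m'=m+\ell$ cross at

$$
h_z^0=[f(m')-f(m)]/\ell . \tag{3.1}
$$

At this field the state $m+j$ has relative energy

$$
D_j=f(m+j)-f(m)-jh_z^0 . \tag{3.2}
$$

By strict concavity, $D_j>0$ for $0<j<\ell$, and $D_j<0$ for $j<0$ or $j>\ell$. Only two levels meet at each crossing.

There are no degeneracies at large $|\mathbf h|$, uniformly for bounded $C$. By compactness, for small $C$ every degeneracy lies close to one of these crossings in both field and energy. It suffices to study a small fixed neighborhood of each.

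### A. The underlying polynomials

Treat the coefficients $w,\tilde w,C,\tilde C$ of $-S_+,-S_-,S_+^4,S_-^4$ as independent, and form $\Sigma$ on the states $m,m'$. The equations $\Sigma_{mm}=\Sigma_{m'm'}=0$ have a nonzero Jacobian in $(E,h_z)$. They determine $E$ and $h_z$ as analytic functions, which are real when $\mathcal H$ is Hermitian. Let $V$ be the resulting value of $\Sigma_{m'm}$. The degeneracies are exactly the zeros of $V$ at $\tilde w=\bar w$, $\tilde C=C$.

A rotation about $z$ leaves $E$ and $h_z$ unchanged and multiplies $V$ by a phase. The convergent Taylor series of $V$, whose coefficients are real, therefore contains only the monomials

$$
w^a\tilde w^{a'}C^b\tilde C^{b'},\qquad a-a'+4(b-b')=\ell . \tag{3.3}
$$

The series for $E$ and $h_z$ obey the same rule with $\ell$ replaced by zero.

The terms with $a'=b'=0$ come from paths that ascend from $m$ to $m'$ in steps of 1 and 4, as in Ref. [6]. Each intermediate state supplies a factor $-1/D_j$. All these paths share the factor $\langle m'|S_+^\ell|m\rangle$. Put

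$$
C=\epsilon^4,\qquad w=\epsilon\zeta,\qquad \mathcal D=D_1\cdots D_{\ell-1}.
$$

Sorting the paths by their last step gives

$$
V=-\frac{\epsilon^\ell\langle m'|S_+^\ell|m\rangle}{\mathcal D}\,F,\qquad F=P_\ell(\zeta)+O(\epsilon^2), \tag{3.4}
$$

where $P_j=\zeta^j$ for $0\le j\le3$, and

$$
P_j=\zeta P_{j-1}-D_{j-1}D_{j-2}D_{j-3}\,P_{j-4},\qquad 4\le j\le\ell . \tag{3.5}
$$

The monomial (3.3) enters $F$ as $\zeta^a\bar\zeta^{a'}\epsilon^{2a'+8b'}$. The error estimate in Eq. (3.4) therefore holds, together with its derivatives, on bounded sets of $\zeta$.

For $A=1$ and $B=0$, $D_j=j(\ell-j)$. With $\xi=\zeta^4$, Eq. (3.5) gives $\xi-36$ for $\ell=4$, $\zeta(\xi-288)$ for $\ell=5$, and $\xi^2-11880\,\xi+1260^2$ for $\ell=8$. These agree with the table in Ref. [6].

In general $P_j$ is $\zeta^{j\bmod4}$ times a monic polynomial in $\xi$ of degree $n_j=\lfloor j/4\rfloor$. All roots of the latter are positive and simple. This is known for recursions of the type (3.5) with positive coefficients [14], and we include the short proof.

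Let $z_{j,1}>z_{j,2}>\cdots$ be the positive zeros of $P_j$. Set $z_{j,0}=\infty$, and $z_{j,\alpha}=0$ for $\alpha>n_j$. We claim that there are $n_j$ such zeros, with

$$
z_{j-1,\alpha}<z_{j,\alpha}<z_{j-4,\alpha-1},\qquad 1\le\alpha\le n_j . \tag{3.6}
$$

The cases before $j$ imply $z_{j-4,\alpha}<z_{j-1,\alpha}<z_{j-4,\alpha-1}$ for $1\le\alpha\le n_{j-1}$. By Eq. (3.5), $P_j$ then has the sign $(-1)^\alpha$ at the $\alpha$th positive zero of either $P_{j-1}$ or $P_{j-4}$. It is positive at infinity. If $4$ divides $j$, it has the sign $(-1)^{n_j}$ at zero. So $P_j$ changes sign in each of the $n_j$ disjoint intervals (3.6), which accounts for all the roots.

### B. Points away from the easy axis

By Eq. (3.3), the terms of $V$ omitted from $P_\ell$ are $O((|w|+\epsilon)^{\ell+2})$. We can thus fix $R$ large and $\delta$ small so that the term $w^\ell$ dominates all the others for $R\epsilon\le|w|\le\delta$. There are no zeros in this range.

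For $|\zeta|\le R$, the zeros of $F$ approach those of $P_\ell$ as $\epsilon\to0$. The nonzero roots $i^sz_{\ell,\alpha}$, $s=0,\dots,3$, are simple. The implicit function theorem gives exactly one zero of $F$ near each of them. This zero has a nonsingular Jacobian, so the degeneracy is conical.

The zero set is invariant under $\zeta\to i\zeta$ and $\zeta\to\bar\zeta$. By local uniqueness these zeros lie exactly in the hard planes. Their positions are

$$
h_\perp=2C^{1/4}z_{\ell,\alpha}\,[1+O(C^{1/2})],\qquad h_z=h_z^0+O(C^{1/2}),\qquad \alpha=1,\dots,n. \tag{3.7}
$$

For Eq. (1.2), with $\mu=m+j$,

$$
D_j=j(\ell-j)\left[A+B\big(\mu^2+(m+m')\mu+m^2+mm'+m'^2\big)\right].
$$

Equation (3.7) is asymptotically exact for every $B\ge0$, which the uniform rescaling of denominators in Ref. [6] is not. For the pair $(-2,2)$, for example, $z_{4,1}^4=36(A+5B)^2(A+4B)$, while rescaling gives $36(A+4B)^3$.

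### C. Merged diabolical points

It remains to study small $\zeta$. Let $(-1)^nG$, with $G>0$, be the coefficient of $\zeta^r$ in $P_\ell$. Equation (3.3) allows only one monomial of degree less than $r$ in $(\zeta,\bar\zeta)$, namely $\bar\zeta$ when $r=3$. Hence

$$
(-1)^nF=G\zeta^r-b(\epsilon)\bar\zeta+O\big((|\zeta|+\epsilon^2)|\zeta|^r\big), \tag{3.8}
$$

where $b$ is real analytic, $b(0)=0$, and $b\equiv0$ unless $r=3$.

If $b\equiv0$, a small fixed disk contains no zero for $r=0$, and only the zero $\zeta=0$ for $r>0$.

Otherwise $r=3$, and $b$ has a fixed sign for small $\epsilon>0$. By Eq. (3.8), any nonzero root in the disk has $|\zeta|^2$ comparable to $|b|$. Put $\zeta=|b/G|^{1/2}y$. After division by a constant, $F$ converges with its first derivatives to $y^3-({\rm sgn}\,b)\,\bar y$.

This function has five zeros: $y=0$ and the four roots of $y^4={\rm sgn}\,b$. Their Jacobians are $-1$ and $8$, respectively. So $F$ has exactly five zeros in the disk, all conical. By the same symmetry argument as before, the four satellites lie exactly in the hard planes if $b>0$, and in the medium planes if $b<0$.

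The leading term of $b$ comes from the monomial $\tilde wC^{n+1}$. The shifts of $E$ and $h_z$ do not contribute to it, by their selection rule. The relevant paths take $i$ long steps up, one short step down, and $n+1-i$ long steps up. Relative to an ascending path, the bond $(4i-1,4i)$ is crossed two extra times, which supplies the factor

$$
\tau_i=(S+m+4i)(S-m-4i+1).
$$

Each path has $n+1$ denominators. We find $b=\mathcal DQ\epsilon^2+O(\epsilon^{10})$, with

$$
Q=\sum_{i=0}^{n+1}\frac{\tau_i}{\prod_{s=1}^{i}D_{4s}\ \prod_{s=i}^{n}D_{4s-1}} . \tag{3.9}
$$

Terms with $\tau_i=0$ are omitted. For $Q\ne0$ the satellites are at

$$
h_\perp=2\left(C|Q|\mathcal D/G\right)^{1/2}[1+o(1)],\qquad h_z=h_z^0+O(C). \tag{3.10}
$$

This completes the proof of Result 3.

Only the two end terms of Eq. (3.9) can be negative. For $\ell=3$ there are no other terms, so these satellites always lie in the medium planes. A search confined to $h_y=0$ misses them.

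For the ground pair, $\ell=N$, both end terms are absent, and $Q>0$. At small $C$ the ground state thus has exactly $\lfloor(2S+1)/4\rfloor$ degeneracies with $h_\perp>0$ in each hard half-plane. This shows that Result 2 is sharp.

For $B=0$ the sum can be evaluated. Put $L=n+1$, and let $(a)_i$ denote the rising factorial. The reciprocal of the denominator in Eq. (3.9) is then

$$
\frac{g_i}{(16A)^L\,[(-\frac14)_L]^2},\qquad g_i=\frac{(-\frac14)_i(-\frac14)_{L-i}}{i!\,(L-i)!}.
$$

Since $g_i=g_{L-i}$, we may replace $\tau_i$ by its symmetric part,

$$
(S+\tfrac12)^2-\tfrac14(m+m')^2-4L^2+16\,i(L-i).
$$

The Chu–Vandermonde identity gives $\sum g_i=(-\frac12)_L/L!<0$ and $\sum i(L-i)g_i=-\frac14L(L-1)\sum g_i$. Therefore

$$
Q=\frac{|(-\frac12)_L|}{4\,L!\,(16A)^L[(-\frac14)_L]^2}\left[2(\ell^2-1)+(m+m')^2-(2S+1)^2\right]. \tag{3.11}
$$

For $S=10$ and $B=0$, the satellites lie in the hard planes for $\ell=15,19$, and in the medium planes for $\ell=3,7,11$.

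Equation (3.10) can be compared with published data. For the pair $(-10,9)$, with $A=1$ and $B=1.98\times10^{-3}$, evaluating Eqs. (3.5) and (3.9) by hand gives $Q\approx6.140\times10^{-8}$ and $G/\mathcal D\approx3.859\times10^{-10}$. With $C=5.4\times10^{-5}$, the formula places the satellites in the hard planes at $h_\perp/SA\approx0.01854$. The numerical diagonalization of Ref. [6] gave $0.01855$.

Finally, we return to the conjecture of Ref. [6]. For small $C$, a pair has exactly $\lfloor\ell/4\rfloor$ points in each open hard half-plane, plus one if its satellites lie in the hard planes. The conjectured bound thus holds, with equality, if the satellites are counted with their parent point on the axis. If they are counted separately, it is exceeded by exactly one for those pairs.

## IV. SUMMARY

A spin with a $k$-fold transverse anisotropy is equivalent to a particle on a planar graph threaded by one flux. This confines the ground state degeneracies to the hard planes for all parameter values. For four-fold symmetry and under condition (1.3), it forces at least $\lfloor(2S+1)/4\rfloor$ exact quenchings on each hard semiaxis, and hence at least five for Mn₁₂. For small $C$, Result 3 and Eqs. (3.5), (3.7), (3.9), and (3.10) describe all degeneracies for every spin.

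We have not estimated how small $C$ must be in Result 3. We have also not proved an upper bound on the number of quenchings throughout the range (1.3).
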